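\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\noindent{\bf An elementary proof of the Heyde theorem on locally compact Abelian groups whose connected component of zero has dimension 1}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\bigskip

\noindent Let $\xi_1$ and $\xi_2$ be independent random variables with nonvanishing characteristic functions on a locally compact Abelian group $X$ whose connected component of zero has dimension 1. Let $\alpha$ be a topological automorphism of $X$ with ${\rm Ker}(I+\alpha)=\{0\}$. G.~Feldman proved that if $\xi_1+\alpha\xi_2$ has a symmetric conditional distribution given $\xi_1+\xi_2$, then the distribution of each $\xi_j$ is the convolution of a Gaussian distribution and a distribution on $\{x\in X:2x=0\}$. We give a short proof of this theorem that relies only on duality theory and the Bochner theorem. It uses no entire functions, no decomposition theorem of Cram\'er type, and no earlier case of the Heyde theorem.

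\section{Introduction}

The Heyde theorem says that, under a natural restriction on the coefficients, independent real random variables are Gaussian whenever one linear form in them is conditionally symmetric given another (\cite{He}, \cite[\S\,13.4.1]{KaLiRa}). Its versions for locally compact Abelian groups are treated in \cite[Chapter VI]{FeBook}. For two random variables on a group $X$ one studies the forms $L_1=\xi_1+\xi_2$ and $L_2=\xi_1+\alpha\xi_2$, where $\alpha$ is a topological automorphism of $X$ such that
\begin{equation}\label{ker}
{\rm Ker}(I+\alpha)=\{0\}.
\end{equation}
Here $I$ is the identity map. Suppose that the characteristic functions of the $\xi_j$ have no zeros. If $X$ has no elements of order 2, the symmetry of $L_2$ given $L_1$ again forces the $\xi_j$ to be Gaussian \cite{Fe17}. If the connected component of zero of $X$ has dimension 1, it forces them to be Gaussian up to convolution with distributions on the subgroup
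$$
G=\{x\in X:2x=0\}.
$$
The latter statement is the main theorem of Feldman's article \cite{Fe23}, and it is Theorem \ref{main} below.

We know of two proofs, both due to Feldman. The proof in \cite{Fe23} treats separately the cases where the component of zero is a line and a solenoid. It uses entire functions and the Hadamard theorem, the Heyde theorem on the line, and the result of \cite{Fe17}. The proof in \cite{Fe24} gives more, since it covers all groups that contain no two-dimensional torus. It has no explicit complex analysis, but it uses the structure of the solutions of a difference equation and the lifting of Gaussian distributions to a vector space. Both proofs first describe a symmetrized distribution. They then return to the original distributions by a decomposition theorem of Cram\'er type, which describes the factors of the convolution of a Gaussian distribution with a distribution on $G$.

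The proof below needs none of these results, because it works with the complex-valued characteristic function itself. The second multiplicative differences of this function turn out to be constant when one of the steps lies in a certain subgroup $H$. This allows us to divide by a Gaussian factor, and shifts by elements of $H$ show directly that the quotient is positive definite. One inequality then places the remaining factor on a coset of $G$.

Several ingredients come from earlier work. Equation (\ref{heyde}) is the usual starting point \cite[Lemma 16.1]{FeBook}. The three substitutions in Lemma \ref{diff} are the standard finite difference method, and appear in additive form in \cite[proof of Lemma 4]{Fe17}. The exclusion of the circle in Lemma \ref{rho} is a dual form of an observation in \cite{Fe23}. The idea of dividing by a Gaussian characteristic function and applying the Bochner theorem occurs in \cite{Fe24}, where it is carried out for a symmetrized auxiliary distribution by means of signed measures. The simplification comes from the choice of $H$ in Lemma \ref{diff}, from Proposition \ref{split}, and from step 2 of the proof of Theorem \ref{main}.

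As in \cite{Fe23}, $X$ always denotes a second countable locally compact Abelian group. We write $c_X$ for its connected component of zero, $Y$ for its character group, and $(x,y)$ for the value of $y\in Y$ at $x\in X$. The adjoint $\tilde\alpha$ of $\alpha$ is given by $(x,\tilde\alpha y)=(\alpha x,y)$. For a subgroup $H\subset Y$ we put $H^{(2)}=\{2h:h\in H\}$. The characteristic function of a probability distribution $\mu$ on $X$ is $\hat\mu(y)=\int_X(x,y)\,d\mu(x)$, and $E_x$ is the unit mass at $x$. A distribution is Gaussian \cite[Chapter IV]{Pa} if its characteristic function is $(x,y)e^{-\varphi(y)}$, where $x\in X$ and $\varphi\ge0$ is a continuous solution of $\varphi(u+v)+\varphi(u-v)=2\varphi(u)+2\varphi(v)$. Degenerate distributions thus count as Gaussian.

We use the following standard facts.

\begin{itemize}
\item[(A)] A subgroup of $Y$ with trivial annihilator in $X$ is dense \cite[\S\,24]{HR}. The annihilator of $(I+\tilde\alpha)(Y)$ is ${\rm Ker}(I+\alpha)$, so (\ref{ker}) implies that $(I+\tilde\alpha)(Y)$ is dense in $Y$.

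\item[(B)] The annihilator $K\subset Y$ of $c_X$ is the union of the compact subgroups of $Y$, and $Y/K$ is the character group of $c_X$. If $c_X$ has dimension 1, then $Y/K$ is topologically isomorphic to $\mathbb R$ or to a nonzero subgroup of the discrete group $\mathbb Q$ \cite[(9.14), (24.17), (24.25), (24.28)]{HR}.

\item[(C)] (The Bochner theorem \cite[\S\,33]{HR}.) A function $w$ on $Y$ is the characteristic function of a distribution if and only if it is continuous and positive definite and $w(0)=1$. This distribution is unique.

\item[(D)] If $\lambda$ is a distribution and $|\hat\lambda(h)|=1$, then $(x,h)=\hat\lambda(h)$ for every $x$ in the support of $\lambda$. This is the case of equality in the triangle inequality. Consequently $|\hat\lambda(y+h)|=|\hat\lambda(y)|$ for all $y\in Y$.
\end{itemize}

For a function $F$ on $Y$ without zeros and for $h\in Y$, put
$$
D_hF(y)=\frac{F(y+h)}{F(y)}.
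$$
The operators $D_h$ commute, and
\begin{equation}\label{cocycle}
D_{h+h'}F(y)=D_hF(y+h')\,D_{h'}F(y).
\end{equation}

\section{Splitting off a Gaussian factor}

In this section $\rho:Y\to\mathbb R$ is a continuous homomorphism with the following property:
\begin{equation}\label{onedim}
\text{every continuous homomorphism $Y\to\mathbb R$ is a real multiple of $\rho$.}
\end{equation}

\begin{proposition}\label{split}
Let $H$ be a subgroup of $Y$ such that $\rho(H)$ is either $\{0\}$ or dense in $\mathbb R$. Let $f$ be a characteristic function without zeros such that $D_hD_kf$ is a constant function for all $h\in H$, $k\in Y$. Then
$$
f(y)=e^{-\sigma\rho(y)^2}w(y),\quad y\in Y,
$$
where $\sigma\ge0$, $w$ is a characteristic function, and $|w|=1$ on $H$.
\end{proposition}

\begin{proof}
There are three steps.

1. For $k\in Y$ and $h\in H$, the constant value of $D_hD_kf$ is its value at zero, namely
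$$
B(k,h)=\frac{f(k+h)}{f(k)f(h)}.
$$
Applying (\ref{cocycle}) to $F=D_hf$ and to $F=D_kf$, we see that $B$ is multiplicative in each of its arguments. Since $f(-y)=\overline{f(y)}$, this gives
$$
B(k,h)=B(-k,-h)=\overline{B(k,h)}.
$$
So $B$ is real. For fixed $h$, the map $k\mapsto\log|B(k,h)|$ is a continuous homomorphism $Y\to\mathbb R$. By (\ref{onedim}), there is a real number $c(h)$ such that
$$
|B(k,h)|=e^{c(h)\rho(k)},\quad k\in Y.
$$
Taking $k=-h$, we get
\begin{equation}\label{modf}
|f(h)|^2=e^{c(h)\rho(h)},\quad h\in H.
\end{equation}
If $\rho(H)=\{0\}$, then $|f|=1$ on $H$, and we take $\sigma=0$, $w=f$. From now on let $\rho(H)$ be dense.

2. Fix $h_0\in H$ with $\rho(h_0)\ne0$. The equality $B(h_0,h)=B(h,h_0)$ gives $c(h)\rho(h_0)=c(h_0)\rho(h)$. Hence $c(h)=-2\sigma\rho(h)$ for some real $\sigma$ that does not depend on $h$. By (\ref{modf}), $|f(h)|=e^{-\sigma\rho(h)^2}$ on $H$, and $\sigma\ge0$ because $|f(h_0)|\le1$. Put
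$$
w(y)=e^{\sigma\rho(y)^2}f(y).
$$
This function is continuous, $w(0)=1$, $w(-y)=\overline{w(y)}$, and $|w|=1$ on $H$. Moreover,
$$
\frac{w(y+h)}{w(y)w(h)}=B(y,h)\,e^{2\sigma\rho(y)\rho(h)}=\frac{B(y,h)}{|B(y,h)|},\quad y\in Y,\ h\in H.
$$
As $B$ is real, $B(y,2h)=B(y,h)^2>0$. Therefore
\begin{equation}\label{mult}
w(y+h)=w(y)w(h),\quad y\in Y,\ h\in H^{(2)}.
\end{equation}

3. By (C), it remains to show that $w$ is positive definite. Fix $y_1,\dots,y_n\in Y$ and $t_1,\dots,t_n\in\mathbb C$. For arbitrary $h_1,\dots,h_n\in H^{(2)}$, put $z_i=y_i+h_i$ and $s_i=t_i\overline{w(h_i)}$. By (\ref{mult}),
$$
w(z_i-z_j)=w(y_i-y_j)\,w(h_i)\,\overline{w(h_j)}.
$$
Since $f$ is positive definite and $|w(h_i)|=1$, we obtain
$$
0\le\sum_{i,j=1}^n s_i\overline{s_j}\,f(z_i-z_j)
=\sum_{i,j=1}^n t_i\overline{t_j}\,w(y_i-y_j)\,e^{-\sigma(\rho(z_i)-\rho(z_j))^2}.
$$
The group $\rho(H^{(2)})$ is dense in $\mathbb R$, so the $h_i$ can be chosen to make all the numbers $\rho(z_i)$ arbitrarily close to zero. In the limit, $\sum_{i,j}t_i\overline{t_j}\,w(y_i-y_j)\ge0$.
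\end{proof}

\section{Main theorem}

\begin{theorem}[Feldman {\cite[Theorem 3.1]{Fe23}}]\label{main}
Suppose that $c_X$ has dimension $1$ and that a topological automorphism $\alpha$ of $X$ satisfies $(\ref{ker})$. Let $\xi_1,\xi_2$ be independent $X$-valued random variables whose distributions $\mu_1,\mu_2$ have characteristic functions without zeros. If $L_2=\xi_1+\alpha\xi_2$ has a symmetric conditional distribution given $L_1=\xi_1+\xi_2$, then
$$
\mu_j=\gamma_j*\omega_j,\quad j=1,2,
$$
where $\gamma_j$ is a Gaussian distribution on $X$ and $\omega_j$ is a distribution supported in $G=\{x\in X:2x=0\}$.
\end{theorem}

The proof uses two lemmas. Throughout we write
$$
\beta=\tilde\alpha,\qquad S=I+\beta,\qquad T=I-\beta,\qquad H=\{2Ty:y\in Y\}.
$$
By (A), the subgroup $S(Y)$ is dense in $Y$.

\begin{lemma}\label{rho}
Under the assumptions of Theorem $\ref{main}$ on $X$ and $\alpha$, there is a continuous homomorphism $\rho:Y\to\mathbb R$ that satisfies $(\ref{onedim})$ and has dense range. Moreover, $\rho(\beta y)=a\rho(y)$ for some real constant $a$.
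\end{lemma}

\begin{proof}
By (B), we may regard $Y/K$ as $\mathbb R$ or as a nonzero subgroup of $\mathbb Q$. Let $\rho$ be the resulting map $Y\to Y/K\to\mathbb R$. A continuous homomorphism $Y\to\mathbb R$ vanishes on compact subgroups, so it factors through $Y/K$, where it is multiplication by a constant. This proves (\ref{onedim}). In particular, $\rho\circ\beta=a\rho$ for some $a$, and $a\rho(Y)=\rho(Y)$.

If $\rho(Y)$ were not dense, it would equal $d\mathbb Z$ with $d>0$. Then $a=\pm1$, and $\rho$ would map the dense subgroup $S(Y)$ into the closed set $2d\mathbb Z$. This would give $d\mathbb Z\subset2d\mathbb Z$, which is false.
\end{proof}

\begin{lemma}\label{diff}
Let $\alpha$ satisfy $(\ref{ker})$, and let $f$ and $g$ be continuous functions on $Y$ without zeros such that
\begin{equation}\label{heyde}
f(u+v)\,g(u+\beta v)=f(u-v)\,g(u-\beta v),\quad u,v\in Y.
\end{equation}
Then $D_hD_kf$ is a constant function for all $h\in H$, $k\in Y$.
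\end{lemma}

\begin{proof}
Let $k,l,m\in Y$. Shift $(u,v)$ successively by $(\beta k,k)$, by $(l,l)$ and by $(-\beta m,m)$, each time dividing the shifted equation by the unshifted one. These shifts preserve $u-\beta v$, $u-v$ and $u+\beta v$ respectively, so each of them removes one factor:
\begin{gather*}
(D_{Sk}f)(u+v)\cdot(D_{2\beta k}g)(u+\beta v)=(D_{-Tk}f)(u-v),\\
(D_{2l}D_{Sk}f)(u+v)\cdot(D_{Sl}D_{2\beta k}g)(u+\beta v)=1,\\
(D_{Tm}D_{2l}D_{Sk}f)(u+v)=1.
\end{gather*}
Since $S(Y)$ is dense and $f$ is continuous, it follows that
\begin{equation}\label{third}
D_{Tm}D_{2l}D_kf\equiv1,\quad k,l,m\in Y.
\end{equation}

An element $h\in H$ can be written both as $Tm$ and as $2l$. By (\ref{third}), the first form shows that every element of $Y^{(2)}$ is a period of $D_hD_kf$. The second shows the same for every element of $T(Y)$. Hence every element $Sy=Ty+2\beta y$ is a period. A continuous function with a dense group of periods is constant.
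\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
There are three steps.

1. Put $f=\hat\mu_1$ and $g=\hat\mu_2$. The symmetry assumption means that the pairs $(L_1,L_2)$ and $(L_1,-L_2)$ have the same distribution. Equating their characteristic functions at $(u,v)$ and using independence, we get (\ref{heyde}). Replacing $v$ by $\beta^{-1}v$ in (\ref{heyde}) gives the same equation with $f$ and $g$ interchanged and with $\alpha^{-1}$ in place of $\alpha$. Also ${\rm Ker}(I+\alpha^{-1})={\rm Ker}(I+\alpha)=\{0\}$. So it is enough to derive the assertion for $\mu_1$ from (\ref{heyde}).

Take $\rho$ and $a$ from Lemma \ref{rho}. The group $\rho(H)=2(1-a)\rho(Y)$ is $\{0\}$ if $a=1$, and is dense in $\mathbb R$ otherwise. By Lemma \ref{diff} and Proposition \ref{split}, there are $\sigma\ge0$ and a distribution $\lambda$ on $X$ such that
\begin{equation}\label{factor}
f(y)=e^{-\sigma\rho(y)^2}\hat\lambda(y),\quad y\in Y,\qquad\text{and}\qquad|\hat\lambda|=1\ \text{on}\ H.
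\end{equation}

2. We show that $|\hat\lambda|=1$ on $Y^{(2)}$. For $u=\beta y$ and $v=y$, equation (\ref{heyde}) reads $f(Sy)g(2\beta y)=f(-Ty)$. Hence $|f(Ty)|\le|f(Sy)|$. If $y\in Y^{(2)}$, then $Ty\in H$, and (\ref{factor}) yields
\begin{equation}\label{ineq}
e^{-\sigma(1-a)^2\rho(y)^2}=|f(Ty)|\le|f(Sy)|\le|\hat\lambda(Sy)|,\quad y\in Y^{(2)}.
\end{equation}
Replace $y$ by $y+h$, where $h\in H\subset Y^{(2)}$. Since $Sh\in H$, the right-hand side of (\ref{ineq}) does not change, by (D). The left-hand side can be made arbitrarily close to 1: it equals 1 if $a=1$, and $\rho(H)$ is dense if $a\ne1$. Thus $|\hat\lambda(2Sz)|=1$ for all $z\in Y$. As $S(Y)$ is dense, $|\hat\lambda(2y)|=1$ for all $y\in Y$.

3. Fix a point $x_1$ in the support of $\lambda$. If $x$ is any point of this support, then (D) gives $(2(x-x_1),y)=(x-x_1,2y)=1$ for all $y\in Y$, that is, $x-x_1\in G$. So $\omega_1=\lambda*E_{-x_1}$ is supported in $G$. The function $e^{-\sigma s^2}$ is positive definite on $\mathbb R$. By (C), $(x_1,y)e^{-\sigma\rho(y)^2}$ is therefore the characteristic function of a distribution $\gamma_1$, which is Gaussian with $\varphi=\sigma\rho^2$. Now (\ref{factor}) says that $\mu_1=\gamma_1*\omega_1$.
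\end{proof}

\begin{remark}
The dimension of $c_X$ enters only through Lemma \ref{rho}. If $X$ is totally disconnected, then $K=Y$ in (B), so (\ref{onedim}) holds with $\rho=0$, and we may take $a=1$. The same proof then shows that each $\mu_j$ is a shift of a distribution on $G$, which is \cite[Proposition 2.1]{Fe23}.
\end{remark}

\end{document}
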